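\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
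\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Selmer groups of Mordell curves and class groups]{$3$-isogeny Selmer groups, class groups and root numbers of Mordell curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_a$ be the curve $y^2=x^3+a$ and let $\phi$ be its endomorphism $\sqrt{-3}$. Jha, Majumdar and Shingavekar bounded the $\phi$-Selmer rank of $E_a$ over $\Q(\zeta_3)$ from both sides using an $S$-class group of $\Q(\zeta_3,\sqrt a)$, and showed that the root number determines this rank when $S$ is empty. We give a short proof of their theorem, with a smaller upper bound. It uses no parity theorem, no arithmetic duality theorem and no descent over $\Q$. The Kummer image at the prime above $3$ is read off from one cubic polynomial. We also obtain a short proof of their unconditional theorem on cube sums.
\end{abstract}

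\maketitle

\section*{Introduction}

The Selmer group of an isogeny is cut out of a Galois cohomology group by local conditions, and so is the dual of an ideal class group. One can therefore compare the two groups prime by prime, as in the works of Schaefer \cite{sc1}, \v{C}esnavi\v{c}ius \cite{ces} and Li \cite{li}. For the Mordell curves $E_a:y^2=x^3+a$, where $a$ is a non-zero integer, the Selmer groups over $\Q$ of the rational $3$-isogenies were determined by Satg\'e \cite{sa}. Nekov\'a\v{r} \cite{nek} treated the quadratic twists of the Fermat cubic.

Over $K=\Q(\zeta_3)$ the rational $3$-isogeny of $E_a$ becomes the endomorphism $\phi=\sqrt{-3}$. Following Jha, Majumdar and Shingavekar \cite{jms}, put $L=K[X]/(X^2-a)$ and
\[
S=\{\text{primes }\q\text{ of }K \mid a\in K_\q^{*2}\text{ and } v_\q(4a)\not\equiv0 \pmod 6\}.
\]
If $a\notin K^{*2}$, let $S(L)$ be the set of primes of the field $L$ above $S$, and let $h^3_{S(L)}$ be the $3$-rank of the $S(L)$-class group of $L$. If $a\in K^{*2}$, put $h^3_{S(L)}=0$. We write $h^3_F$ for the $3$-rank of the class group of a number field $F$, and $w(E_a/\Q)$ for the global root number. Our aim is a short proof of the following statement.

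\begin{theorem}[Theorems \ref{bounds} and \ref{refined}]\label{main}
For every non-zero integer $a$,
\[
h^3_{S(L)}\le\dim_{\F_3}\Sel^\phi(E_a/K)\le h^3_{S(L)}+|S|+1 .
\]
If $a\notin K^{*2}$ and $S=\emptyset$, then $\dim_{\F_3}\Sel^\phi(E_a/K)$ is the unique $s\in\{h^3_L,h^3_L+1\}$ with $(-1)^s=w(E_a/\Q)$.
\end{theorem}

This contains the main theorem of \cite{jms}, which is Theorem 0.1 there, with detailed forms in Theorems 3.14 and 3.22. We also prove the inclusions of groups in their Theorem 3.14. Our upper bound is never larger than theirs, and it is smaller when $a\notin K^{*2}$ and $S\ne\emptyset$ (Corollary \ref{compare}).

The proof in \cite{jms} analyses local unit groups and Kummer images case by case, and then carries out two further descents over $\Q$ to lower the upper bound. It reaches the root number through the $3^\infty$-Selmer group, using the Cassels--Tate pairing and the $3$-parity theorem of Nekov\'a\v{r} and Dokchitser--Dokchitser. Wang \cite{wa} has recently proved bounds of this kind for superelliptic Jacobians. For $E_a$, the hypotheses of \cite{wa} force $S=\emptyset$, and the bounds there do not decide the parity.

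Two observations shorten the argument. First, the dual $M$ of the $S(L)$-class group modulo $3$ lies in the Selmer group, and the local conditions defining these two groups differ by only $|S|+1$ dimensions in total. So the lower bound brings the upper bound with it. Second, when $S$ is empty the whole difference is one line at the prime above $3$. A single local point shows that this line is an eigenspace for $\sqrt{-3}\mapsto-\sqrt{-3}$. It follows that the Selmer rank is $2h^3_F+1$ or $2h^3_F$, according as an explicit quadratic field $F$ is real or imaginary, and its parity can be compared directly with the root number. Apart from the standard description of the Kummer map, we use the formal logarithm, the Hilbert class field, Dirichlet's unit theorem and the known values of the local root numbers. No Tamagawa number is computed.

The groups $M$ and $N$ below are those of \cite{jms}. Bounding a quotient of global groups by local quotients is a familiar device; see \cite{sc1} and \cite[Prop.~2.1]{ces}. The count of eigenspaces in Proposition \ref{global} is the one behind Scholz's reflection theorem \cite{sz}. We claim no novelty for the resulting rank formula. Stoll \cite{st1,st2} proved such formulas for $y^2=x^\ell+A$ with $\ell\nmid A$, and compared them with explicit root numbers; see \cite[Theorem~1.1]{ch} for $\ell=3$. The contribution of this note is the short route to the full theorem, in particular the treatment of the prime above $3$ in \S\ref{local}.

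The same local results replace the enumeration of Selmer classes in the proof of \cite[Theorem~0.2]{jms}, which reads as follows.

\begin{theorem}\label{cubes}
Let $\ell$ be a prime modulo which $2$ is not a cube. Suppose that $D=2\ell$ with $\ell\equiv1,7\pmod 9$, or that $D=2\ell^2$ with $\ell\equiv1,4\pmod9$. Then $D$ is not a sum of two rational cubes, and $\Sh(E_{-432D^2}/\Q)[3]=0$.
\end{theorem}

We fix notation in \S\ref{setup} and prove the facts about units and class groups in \S\ref{ant}. Theorem \ref{main} is proved in \S\ref{selmer} and Theorem \ref{cubes} in \S\ref{app}.

\section{The set-up}\label{setup}

Write $E=E_a$, $\zeta=\zeta_3$, $\pi=\sqrt{-3}$ and $\p=(\pi)$. All dimensions are over $\F_3$. The endomorphism
\begin{equation}\label{phi}
\phi(x,y)=\Big(\frac{x^3+4a}{\pi^2x^2},\ \frac{y(x^3-8a)}{\pi^3x^3}\Big)
\end{equation}
of $E$ has kernel $\{O,(0,\pm\sqrt a)\}$ and satisfies $\phi^*(dx/y)=\pi\,dx/y$, so $\phi^2=-3$. The isogenies called $\phi$ and $\phi_a$ in \cite{jms} differ from it by $K$-isomorphisms of the target, and so have the same Selmer group over $K$.

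Since $-27=\pi^6$, replacing $a$ by $-a/27$ changes none of $E/K$, $L$ and $S$. It replaces $E/\Q$ by an isogenous curve, which has the same root number. \emph{We therefore assume throughout that $27\nmid a$.}

For a field $k\supset K$, put $L_k=k[X]/(X^2-a)$. Let $\sqrt a$ be the class of $X$ and let $\sigma$ be the involution $\sqrt a\mapsto-\sqrt a$. We use the standard description of the descent map (see \cite{bes} or \cite{sc2}). There is an isomorphism, functorial in $k$,
\[
H^1(k,E[\phi])\cong V_k:=\{z\in L_k^*/L_k^{*3}\mid z\,\sigma(z)=1\},
\]
under which the Kummer map $\delta:E(k)/\phi E(k)\hookrightarrow V_k$ is
\[
\delta(x,y)=y-\sqrt a .
\]
If $x=0$, then $L_k=k\times k$, and the vanishing coordinate of $y-\sqrt a$ is to be replaced by the inverse of the other one.

\medskip
\noindent{\bf Notation.} Let $\q$ be a prime of $K$. We abbreviate $L_{K_\q}$, $V_{K_\q}$, $V_K$ to $L_\q$, $V_\q$, $V$, and write $z_\q\in V_\q$ for the image of $z\in V$.
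\begin{itemize}
\item $W_\q=\delta(E(K_\q))$. Thus $\Sel^\phi(E/K)=\{z\in V\mid z_\q\in W_\q\text{ for all }\q\}$.
\item $U_\q\subset V_\q$ consists of the classes whose valuation in each field factor of $L_\q$ is divisible by $3$.
\item $H_\q=\ker(V_\q\to V_{K_\q^{\ur}})$ consists of the classes that become cubes in an unramified extension of each field factor of $L_\q$.
\item $\tau$ is the involution of $L$, and of $L_\p$, that fixes $\sqrt a$ and sends $\pi$ to $-\pi$. It commutes with $\sigma$. An abelian $3$-group $Y$ on which $\tau$ acts is the sum of the two eigenspaces $Y^{+}$ and $Y^-$.
\item $F_+=\Q(\sqrt a)$ and $F_-=\Q(\sqrt{-3a})$.
\item $\eps=-1$ if $a\equiv5,7\pmod9$, and $\eps=+1$ otherwise.
\end{itemize}

\section{Some facts from algebraic number theory}\label{ant}

\begin{lemma}\label{units}
We have $H_\q\subset U_\q$, with equality if $\q\ne\p$. Each of the spaces $(U_\p/H_\p)^\pm$ has dimension at most $1$.
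\end{lemma}

\begin{proof}
An unramified extension does not enlarge the value group, and away from $3$ the cube root of a unit is unramified. This proves the first assertion.

Put $\beta=\sqrt a/\pi^{v_3(a)}$. Then $\beta^2\in\Z_3^*$, so $A=\Z_3[\pi,\beta]$ is the maximal order of $L_\p$. As $(A/\pi A)^*$ has order $4$ or $8$, every class in $U_\p$ has a representative in $1+\pi A$. Every element of $1+\pi^3A$ becomes a cube in an unramified extension, because
\begin{equation}\label{hecke}
(1+\pi t)^3=1+\pi^3(t^3-\pi t^2-t)
\end{equation}
and $t^3-t-c$ is separable modulo $\pi$ for every $c$. Hence $U_\p/H_\p$ is a subquotient of the $\langle\sigma,\tau\rangle$-module $(1+\pi A)/(1+\pi^3A)$. The composition factors of this module are the four lines spanned by $\pi,\pi\beta$ in $\pi A/\pi^2A$ and by $\pi^2,\pi^2\beta$ in $\pi^2A/\pi^3A$. Since $\sigma$ acts on $U_\p/H_\p$ by $-1$, only $\pi\beta$ and $\pi^2\beta$ can occur. On these two lines $\tau$ acts with opposite signs.
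\end{proof}

\begin{defn}\label{MN}
Let
\begin{align*}
M&=\{z\in V\mid z_\q\in H_\q\text{ for }\q\notin S,\text{ and }z_\q=1\text{ for }\q\in S\},\\
N&=\{z\in V\mid z_\q\in U_\q\text{ for }\q\notin S\}.
\end{align*}
\end{defn}

Suppose that $a\notin K^{*2}$, and let $C$ be the $3$-Sylow subgroup of $Cl(L)$. Since $K$ has class number one, $\sigma$ acts on $C$ by $-1$. Thus $C^+$ and $C^-$ are the subgroups fixed by $\tau$ and by $\sigma\tau$, whose fixed fields are $F_+$ and $F_-$. As $[L:F_\pm]=2$ is prime to $3$, extension of ideals gives isomorphisms
\begin{equation}\label{split}
Cl(F_\pm)[3^\infty]\cong C^\pm .
\end{equation}

\begin{proposition}\label{global}
\begin{enumerate}
\item $\dim M=h^3_{S(L)}$.
\item Suppose that $a\notin K^{*2}$ and $S=\emptyset$. Then for $\eta=\pm1$,
\[
\dim M^{-\eta}=h^3_{F_\eta},\qquad
\dim N^{\eta}=h^3_{F_\eta}+\begin{cases}1&\text{if }\eta a>0,\\0&\text{if }\eta a<0.\end{cases}
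\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The field $K$ has no unramified cyclic cubic extension. If $a\in K^{*2}$, then $V\cong K^*/K^{*3}$, and so $M$ is trivial. Otherwise let $M'$ be the group of all $z\in L^*/L^{*3}$ such that $L(\sqrt[3]z)/L$ is unramified everywhere and split at $S(L)$. Then $M=M'\cap V$. For $z\in M'$, the norm $n=z\,\sigma(z)$ also lies in $M'$. The ramification indices of $K(\sqrt[3]n)/K$ therefore divide both $2$ and $3$, so $n$ is a cube. Hence $M=M'$. Kummer theory and class field theory now give a Galois-equivariant isomorphism
\[
M\cong\Hom(Cl_{S(L)}(L),\mu_3).
\]

(2) Since $\tau$ inverts $\mu_3$, we get $M^{-\eta}\cong\Hom(C^\eta,\mu_3)$, and \eqref{split} gives the first formula. Let $N'$ be the group of $z\in L^*/L^{*3}$ with $(z)=I^3$ for some fractional ideal $I$. The map $z\mapsto[I]$ gives the equivariant exact sequence
\[
1\longrightarrow\OO_L^*/\OO_L^{*3}\longrightarrow N'\longrightarrow C[3]\longrightarrow1 .
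\]
The space $N^\eta$ is the part of $N'$ on which $(\sigma,\tau)$ acts by $(-1,\eta)$. The corresponding part of $C[3]$ has dimension $h^3_{F_\eta}$. Modulo cubes, the roots of unity of the quartic field $L$ are generated by $\zeta$, which $\sigma$ fixes, so they contribute nothing. By Dirichlet's theorem $\OO_L^*/\text{torsion}$ is infinite cyclic, and the units of the real quadratic subfield have finite index in it. An automorphism of $L$ thus acts on it by $+1$ if it fixes that subfield, and by $-1$ otherwise. So $(\sigma,\tau)$ acts on it by $(-1,\sgn\,a)$, which gives the second formula.
\end{proof}

\begin{rem}
The group $M=M'$ is $M(S_a,a)$ of \cite[Definition~2.11]{jms}. For $a\notin K^{*2}$, our $N$ is the norm-one part of the group $N(S_a,a)$ defined there. For $a\in K^{*2}$ it is their $N'(S_a,a)$.
\end{rem}

\section{The $\phi$-Selmer group}\label{selmer}

\subsection{Local theory}\label{local}

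Put $d_\q=\dim E(K_\q)[\phi]$. This is $1$ if $a\in K_\q^{*2}$ and $0$ otherwise.

\begin{lemma}\label{count}
For every $\q$ we have $\dim H_\q=d_\q$. Moreover $\dim W_\q=d_\q$ for $\q\ne\p$, and $\dim W_\p=d_\p+1$.
\end{lemma}

\begin{proof}
The groups $E(K_\q)[\phi]$ and $H_\q$ are the kernel and cokernel of $\mathrm{Frob}-1$ on the finite group $E(K_\q^{\ur})[\phi]$, so they have the same order. The formal logarithm identifies a subgroup of finite index in $E(K_\q)$ with $\OO_{K_\q}$, in such a way that $\phi$ becomes multiplication by $\pi$. By the snake lemma, $|\mathrm{coker}\,\phi|/|\ker\phi|$ is the same on this subgroup as on $E(K_\q)$. Hence $|W_\q|=3^{d_\q}\,|\OO_{K_\q}/\pi\OO_{K_\q}|$.
\end{proof}

At $\p$ we use the following criterion. Let $k\supset K$ be a field and let $P=(u,y)\in E(k)$ with $y\ne0$. Then
\begin{equation}\label{cubic}
\delta(P)=1\text{ in }V_k\iff f_u(X):=X^3+3uX^2+4a\ \text{ has a root in }k.
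\end{equation}
Indeed, by \eqref{phi} the roots of $f_u$ are the $x$-coordinates of the points $Q$ with $\phi(Q)=P$. As $y\neq0$, the second coordinate of \eqref{phi} shows that $x(Q)\in k$ implies $y(Q)\in k$.

\begin{proposition}\label{sandwich}
If $\q\notin S$, then $H_\q\subset W_\q\subset U_\q$.
\end{proposition}

\begin{proof}
Since $\phi E(K_\q)$ is infinite, every class in $W_\q$ comes from a point $(x,y)$ with $x\ne0$. Let $v$ be the normalized valuation of a field factor of $L_\q$, and put $m_\pm=v(y\pm\sqrt a)$. Then $m_++m_-=3v(x)$. If $m_+=m_-$, both are divisible by $3$. If not, then $L_\q$ is not a field, because conjugates in a local field have the same valuation. In that case $a\in K_\q^{*2}$, so $6\mid v_\q(4a)$, and $\min(m_+,m_-)=v(2\sqrt a)$ is divisible by $3$. Again $3$ divides both $m_+$ and $m_-$. Thus $W_\q\subset U_\q$.

For $\q\ne\p$, Lemmas \ref{units} and \ref{count} now give $W_\q=U_\q=H_\q$. It remains to show that $H_\p\subset W_\p$, and we may assume that $d_\p=1$. As $\p\notin S$ and $27\nmid a$, the square $a$ is then a unit at $\p$, so $a\equiv1\pmod3$. Take $u=-1/3$. Then $u^3+a=(1-27a)/\pi^6$ is a non-zero square in $K_\p$, so $u=x(P)$ for some $P\in E(K_\p)$. The reduction of $f_u$ is $X^3-X^2+1$, which is irreducible over $\F_3$. Hence $f_u$ has a root in $K_\p^{\ur}$ but none in $K_\p$. By \eqref{cubic}, $\delta(P)$ generates the line $H_\p$.
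\end{proof}

The next result is not needed for the bounds. It is what determines the parity.

\begin{proposition}\label{sign}
If $\p\notin S$, then $W_\p/H_\p=(U_\p/H_\p)^\eps$.
\end{proposition}

\begin{proof}
The left side has dimension $1$ and the right side has dimension at most $1$. So it suffices to find $P\in E(K_\p)$ with $\tau\delta(P)=\delta(P)^\eps$ and $\delta(P)\notin H_\p$.

If $\eps=1$, take $u=1-a$. Then $u^3+a\equiv1\pmod3$, so there is a point $P=(u,y)$ with $y\in\Z_3^*$, and $\tau$ fixes $y-\sqrt a$. If $\eps=-1$, take $u=-a$. Then $u^3+a\equiv-3\pmod9$, so there is a point $P=(u,y)$ with $y\in\pi\Z_3^*$. Now $\tau(y-\sqrt a)=-(y+\sqrt a)$, which is the inverse of $y-\sqrt a$ modulo cubes. In both cases $\tau\delta(P)=\delta(P)^\eps$.

We have
\[
f_u(X-a)=X^3+3(u-a)X^2+3a(a-2u)X+ac,\qquad c=4+3ua-a^2 .
\]
If $3\mid a$, then $3\nmid c$. For $a\equiv1,2,4,5,7,8\pmod9$, our choice of $u$ gives $c\equiv3,3,6,3,6,6\pmod 9$ respectively. So in every case the $3$-adic Newton polygon is a single segment, and the roots have $3$-adic valuation $1/3$ or $2/3$. The $3$-adic value group of $K_\p^{\ur}$ is $\frac12\Z$, so no root lies in that field. By \eqref{cubic}, $\delta(P)\notin H_\p$.
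\end{proof}

\subsection{Bounds for the Selmer group}

\begin{theorem}\label{bounds}
We have $M\subset\Sel^\phi(E/K)\subset N$ and
\[
h^3_{S(L)}\le\dim\Sel^\phi(E/K)\le h^3_{S(L)}+|S|+1 .
\]
\end{theorem}

\begin{proof}
The inclusions follow from Proposition \ref{sandwich}. By the definition of $M$, the sequence
\[
1\longrightarrow M\longrightarrow\Sel^\phi(E/K)\longrightarrow\prod_{\q\in S}W_\q\times\prod_{\q\notin S}W_\q/H_\q
\]
is exact. The last term has dimension $|S|+1$ by Lemma \ref{count}, whether or not $\p\in S$. The first has dimension $h^3_{S(L)}$ by Proposition \ref{global}(1).
\end{proof}

For $a\in K^{*2}$ this is \cite[Theorem~3.14(2)]{jms}. We now check that it also gives their upper bound for $a\notin K^{*2}$. Let $T(a)$ be the set of primes $p$ such that $-3a\in\Q_p^{*2}$ and either $p\ne3$ and $6\nmid v_p(4a)$, or $p=3$ and $v_3(a)\in\{1,5\}$. Let $h_-$ be the $3$-rank of the $T(a)$-class group of $F_-$, and let $h_+$ be the $3$-rank of the $T(-27a)$-class group of $F_+$.

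\begin{corollary}\label{compare}
If $a\notin K^{*2}$, then
\[
\dim\Sel^\phi(E/K)+|S|\le\min\big\{h^3_{S(L)}+|S(L)|+2,\ \ h_++h_-+|S(L)|+1\big\}.
\]
The right side is the upper bound of \cite[Theorem~3.22]{jms} for $\dim\Sel^\phi(E/K)$.
\end{corollary}

\begin{proof}
The primes of $S$ split in $L$, so $|S(L)|=2|S|$. By \eqref{split}, $Cl(F_+)\times Cl(F_-)$ maps onto $Cl_{S(L)}(L)\otimes\F_3$. Every prime of $K$ above $T(a)\cup T(-27a)$ lies in $S$, so this map kills the classes of all primes above $T(a)\cup T(-27a)$. Hence $h^3_{S(L)}\le h_++h_-$, and Theorem \ref{bounds} gives the claim.
\end{proof}

\subsection{The refined result for $S=\emptyset$}

Let $\chi$ be the non-trivial character modulo $4$, and write $a=2^{v_2(a)}a_2$. We have $w(E/\Q)=-\prod_pw_p$. The local root numbers $w_p$ are known from work of Rohrlich, Halberstadt and Rizzo, and we quote them from \cite[Lemma~4.1 and Prop.~4.3]{va}. For $27\nmid a$ they are as follows.
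\begin{itemize}
\item For $p\ge5$: $w_p=\big(\frac{-3}p\big)$ if $v_p(a)\equiv2,4\pmod6$, and $w_p=\chi(p)^{v_p(a)}$ otherwise.
\item $w_2=-1$ if $v_2(a)\equiv0,2\pmod6$, and $w_2=\chi(a_2)$ otherwise.
\item $w_3=-1$ if $a\equiv3,5,7\pmod9$ or $a\equiv9\pmod{27}$, and $w_3=1$ otherwise.
\end{itemize}

\begin{theorem}\label{refined}
Suppose that $a\notin K^{*2}$ and $S=\emptyset$. Then
\[
\dim\Sel^\phi(E/K)=2h^3_{F_\eps}+\begin{cases}1&\text{if }\eps a>0,\\0&\text{if }\eps a<0,\end{cases}
\qquad\text{and}\qquad w(E/\Q)=-\sgn(\eps a).
\]
In particular $(-1)^{\dim\Sel^\phi(E/K)}=w(E/\Q)$.
\end{theorem}

\begin{proof}
We have $H_\q=W_\q=U_\q$ for all $\q\ne\p$. So the $\tau$-equivariant map $N\to U_\p/H_\p$ has kernel $M$, and $\Sel^\phi(E/K)$ is the preimage of $W_\p/H_\p=(U_\p/H_\p)^\eps$. Therefore
\[
\Sel^\phi(E/K)=N^\eps\oplus M^{-\eps},
\]
and Proposition \ref{global}(2) gives the dimension.

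Next we insert the condition $S=\emptyset$ in the list of local root numbers. Let $p\ge5$ with $v_p(a)\equiv2,4\pmod6$. If $p$ were inert in $K$, then $a$ would be a square in $K_p$ and $p$ would lie in $S$. So $\big(\frac{-3}p\big)=1$, and $w_p=\chi(p)^{v_p(a)}$ holds for all $p\ge5$. If $v_2(a)\equiv0,2\pmod6$, then $a_2\equiv3\pmod4$, since otherwise $a$ would be a square in $K_2=\Q_2(\sqrt{-3})$ and $2$ would lie in $S$. So $w_2=\chi(a_2)$ in all cases. Finally, $\p\notin S$ excludes $a\equiv6\pmod9$ and $a\equiv9\pmod{27}$, and in the remaining classes $w_3=\eps\,\chi(3)^{v_3(a)}$. Multiplying, we obtain
\[
w(E/\Q)=-\eps\,\chi(a_2)\,\chi(|a_2|)=-\sgn(\eps a).\qedhere
\]
\end{proof}

Theorems \ref{bounds} and \ref{refined} together prove Theorem \ref{main}. The following examples use class groups and ranks computed in \cite{jms}.

\medskip
\noindent{\bf Example (1).} For $a=359$ and $a=822$ we have $S=\emptyset$ and $\eps=1$, and $\Q(\sqrt a)$ has $3$-rank $1$ and $0$ respectively. Theorem \ref{refined} gives Selmer ranks $3$ and $1$, in agreement with \cite[\S3.3]{jms}.

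\medskip
\noindent{\bf Example (2).} For $a=1025$ we have $|S|=2$ and $h^3_{S(L)}=0$. The upper bound of \cite{jms} is $5$ and that of Theorem \ref{bounds} is $3$. The latter is attained, since $E(K)$ has rank $3$ over $\Z[\zeta]$.

\section{Application to the cube sum problem}\label{app}

We use cubic reciprocity, and the classical fact that a cube-free integer $D>2$ is a sum of two rational cubes if and only if $E_{-432D^2}(\Q)$ is infinite.

\begin{proof}[Proof of Theorem \ref{cubes}]
Write $D=2n$ and take $a=n^2$. Since $-432D^2=(2\pi)^6a$, the curve $E_{-432D^2}$ is isomorphic to $E$ over $K$. In both cases $n\equiv1,7\pmod9$, so $a\equiv1,4\pmod9$ and $\eps=1$. Write $\ell=\lambda\bar\lambda$ in $\Z[\zeta]$ with $\lambda\equiv1\pmod3$. Then $S=\{2,\lambda,\bar\lambda\}$. The map $\sqrt a\mapsto n$ identifies $V$ with $K^*/K^{*3}$, the involution $\tau$ with complex conjugation, and $N$ with $\langle\zeta,2,\lambda,\bar\lambda\rangle$.

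The class $D=\delta(0,-n)$ lies in the Selmer group. For $\q\in S$ its valuation is prime to $3$, so it generates the line $W_\q$. Hence a Selmer class that is a unit at some $\q\in S$ is a cube in $K_\q$.

Let $z\in\Sel^\phi(E/K)$. After multiplying by a power of $D$, we may write $z=\zeta^m\lambda^i\bar\lambda^j$. Proposition \ref{sign} gives $z/\bar z\in H_\p$. Since $\lambda\equiv\bar\lambda\pmod{\pi^3}$, we have $\lambda/\bar\lambda\in H_\p$ by \eqref{hecke}, and so $\zeta^{2m}\in H_\p$. As $K_\p(\sqrt[3]\zeta)/K_\p$ is ramified, $3\mid m$. Next, $z$ is a unit at $2$, hence a cube in $K_2$, so $z\equiv1\pmod2$. Cubic reciprocity gives $\big(\frac\lambda2\big)_3=\big(\frac2\lambda\big)_3\ne1$, so $\lambda$ and $\bar\lambda$ reduce to inverse generators of $\F_4^*$. Thus $i\equiv j\pmod3$, and $z=\ell^i$ modulo cubes. If $3\nmid i$, the Selmer group contains $\ell$, and therefore contains $2=D/n$. Then $2$ is a cube in $K_\lambda$, contrary to the hypothesis. We conclude that $\Sel^\phi(E/K)=\langle D\rangle$.

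It follows that $\Sh(E/K)[\phi]=0$, and so $\Sh(E/K)[3]=0$ because $\phi^2=-3$. It also follows that
\[
1=\dim E(K)/\phi E(K)=\mathrm{rank}_{\Z[\zeta]}E(K)+\dim E(K)[\phi],
\]
so $E(K)$ is finite. Hence $D$ is not a sum of two rational cubes. Finally, restriction to the quadratic field $K$ is injective on $\Sh(E_{-432D^2}/\Q)[3]$, so this group vanishes.
\end{proof}

\end{document}
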